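\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of tightness for the maximum of\\
log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Acosta's theorem that the
recentered maximum of a log-correlated Gaussian field on the unit box has
exponentially decaying tails. Both tails are deduced from one estimate, a
bound on the moment of order $3/4$ of a partition function of the ordinary
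branching random walk. The proof needs no modified branching random walk,
no second moment computation and no curved barrier.
\end{abstract}

\section{Introduction}

\subsection*{Main result}

Fix an integer $d\geq1$ and a constant $0<C_Y<\infty$. For each
$\epsilon>0$, let $(Y_\epsilon^x:x\in[0,1]^d)$ be a centered Gaussian field
such that, for all $x,y\in[0,1]^d$,
\begin{equation}\label{hyp1}
\left|\Cov(Y_\epsilon^x,Y_\epsilon^y)
+\log\max\{\epsilon,\|x-y\|\}\right|\leq C_Y
\end{equation}
and
\begin{equation}\label{hyp2}
\E\left[(Y_\epsilon^x-Y_\epsilon^y)^2\right]
\leq C_Y\epsilon^{-1}\|x-y\|\quad\text{whenever }\|x-y\|\leq\epsilon.
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm. We work with the continuous version
of the field, which exists by \eqref{hyp2} and Kolmogorov's criterion. The
centering is
\[
m_\epsilon=\sqrt{2d}\log(1/\epsilon)-\frac{3}{2\sqrt{2d}}\log\log(1/\epsilon).
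\]
Our purpose is to give a simpler proof of the following result
\cite[Theorem 1.1]{acosta}.

\begin{thm}\label{main}
One can find $c,C,\epsilon_0\in(0,\infty)$, depending only on $C_Y$ and
$d$, for which
\[
\P\left(\Big|\max_{x\in[0,1]^d}Y_\epsilon^x-m_\epsilon\Big|\geq\lambda\right)
\leq Ce^{-c\lambda}
\qquad\text{for all }\lambda\geq0\text{ and }0<\epsilon<\epsilon_0.
\]
\end{thm}

Thus the recentered maximum is tight as $\epsilon\to0$, and its mean stays
bounded.

The proof runs as follows. Take a grid of mesh $2^{-n}\approx\epsilon$, and
let $Z$ be a low temperature partition function on it, normalized so that a
point at height $m_\epsilon$ contributes order one. For the branching random
walk (BRW), we show that $\E Z^{3/4}\leq C$ by cutting each path at its
highest point. A Gaussian comparison turns this into the right tail (Section
2.2). The same estimate also gives the lower bound (Section 2.3). The
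expected number of grid points at height $m_\epsilon$ is of order $n$. Given
one such point, the field around it is comparable to a bridge of length $n$
with BRWs attached, and the cyclic symmetry of the bridge shows that
$Z^{-3/4}$ has conditional mean at least $c/n$. The factors $n$ and $1/n$
cancel, so the maximum reaches $m_\epsilon$ with probability bounded below.
The left tail then follows from log-concavity of the Gaussian measure, which
is the only substantial result that we quote without proof.

Throughout, $c$ and $C$ are positive finite constants whose values may differ
between occurrences. They depend only on $C_Y$ and $d$, as do the bounds
implicit in $O(\cdot)$.

\subsection*{Related work}

The proof in \cite{acosta} builds on work of Bramson and Zeitouni \cite{bz}
and of Bramson, Ding and Zeitouni \cite{bdz} on the discrete Gaussian free
field, which in turn goes back to Bramson \cite{bramson}. Its upper bound
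uses a ballot estimate for a curved barrier, together with a bound for maxima
over subsets that serves to absorb a Brownian sheet. Its lower bound uses a
truncated second moment for the modified BRW, followed by a decomposition into
independent boxes. Ding, Roy and Zeitouni \cite[Section 2]{drz} treat general
lattice fields by the same scheme, and we know of no simpler one in this
generality. For trees, simplified arguments were given by A\"id\'ekon and Shi
\cite{as}, with an error $o(\log n)$, and by Roberts \cite{roberts}, for
branching Brownian motion. Both use a second moment, and the latter also uses
a curved barrier.

Several of our tools are borrowed. Hu and Shi \cite[Theorem 1.6]{hs}
estimated fractional moments of the low temperature partition function of a
general BRW up to a factor $n^{o(1)}$. Their spine method, and the concentric
decomposition of Biskup and Louidor \cite{bl}, are the models for our
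conditioning on a high point. Cutting a path at its extremum is a standard
device; see \cite{cmm} for its use at low temperature. Lemma \ref{compare} is
a variant of the inequalities of Sudakov--Fernique and Kahane \cite{kahane},
proved by interpolation as in Chatterjee \cite{chatterjee}. Lemma
\ref{bridge} is the discrete form of an identity of Donati-Martin, Matsumoto
and Yor, which Chaumont, Hobson and Yor \cite{chy} derived from cyclic
exchangeability. The identity behind Lemma \ref{ballot} is a classical cycle
lemma (see Dwass \cite{dwass}), and cyclic shifts were applied to the BRW by
Addario-Berry and Reed \cite{abr}. Gaussian convexity was used to bound left
tails by Paouris and Valettas \cite{pv}, and recently, for multiplicative
chaos and polymers, by Liu and Xie \cite{lx}. What we have not found in the
literature is the barrier-free proof of Proposition \ref{brw} given here, and
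the derivation of the lower bound from it in Proposition \ref{pinned}.

\section{Comparison to the BRW}

\subsection{Auxiliary fields}

Here we fix notation and state three auxiliary results. Their proofs are in
the Appendix.

\subsubsection*{Normalization}

Let $n$ be the integer with $\sqrt d\,2^{-n}\leq\epsilon<2\sqrt d\,2^{-n}$.
By taking $\epsilon_0$ small, we may assume that $n$ is large. Write $|\cdot|$
for the $\ell^\infty$ norm, and put
\[
X^x=Y_\epsilon^x/\sqrt{\log2},\qquad
L(x,y)=-\log_2\max\{2^{-n},|x-y|\}\in[0,n].
\]
Conditions \eqref{hyp1} and \eqref{hyp2} give
\begin{align}
\Cov(X^x,X^y)&=L(x,y)+O(1),\label{cov}\\
\E\left[(X^x-X^y)^2\right]&\leq C2^n|x-y|\quad\text{if }|x-y|\leq2^{-n}.
\label{inc}
\end{align}
Set
\[
\beta=\sqrt{2d\log2},\qquad m=\beta n-\frac{3}{2\beta}\log n,\qquad
\theta=\frac mn,\qquad\rho=2^de^{-\theta^2/2}.
\]
Then $m_\epsilon=m\sqrt{\log2}+O(1)$, so it suffices to bound the two tails
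of $\max_xX^x-m$. For large $n$ we have $\beta/2\leq\theta\leq\beta$. Also
$\rho^n=n^{3/2}\exp(-9\log^2n/(8\beta^2n))$, and hence
\begin{equation}\label{rho}
cn^{3/2}\leq\rho^n\leq n^{3/2}.
\end{equation}
Finally, we fix the exponents
\[
p=3/4,\qquad\gamma=8\theta/7,\qquad\eta=\theta/7,
\qquad\text{so that}\qquad\gamma-\theta=\theta-p\gamma=\eta.
\]

\subsubsection*{Branching random walk}

Let $V_i=2^{-i}\mathbb Z^d\cap[0,1)^d$. The boxes $v+[0,2^{-i})^d$,
$v\in V_i$, form generation $i$, and $Q_i(x)$ denotes the one that contains
$x\in[0,1)^d$. Attach independent standard Gaussian variables $g_Q$ to the
boxes of all generations. The BRW is
\[
S_j(x)=\sum_{i=1}^jg_{Q_i(x)},\qquad j\geq0.
\]
Let $\ell(x,y)=\sup\{i:Q_i(x)=Q_i(y)\}$. Since $|x-y|\leq2^{-\ell(x,y)}$,
\begin{equation}\label{covS}
\Cov(S_n(x),S_n(y))=\min\{\ell(x,y),n\}\leq L(x,y).
\end{equation}
Both tails rest on the next estimate.

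\begin{prop}\label{brw}
Let $Z_j=\sum_{v\in V_j}e^{\gamma(S_j(v)-\theta j)}$. Then
$\E Z_j^p\leq C$ for all $0\leq j\leq n$.
\end{prop}

\subsubsection*{Random walk bridge}

Let $(W_k)_{k\geq0}$ be a random walk with $W_0=0$ and standard Gaussian
steps, independent of the BRW. The bridge $B_k=W_k-\frac knW_n$,
$0\leq k\leq n$, has covariance $\min\{k,k'\}-kk'/n$.

\begin{lem}\label{bridge}
For every real $a$, we have
$\E\big[(\sum_{k=0}^{n-1}e^{aB_k})^{-1}\big]=1/n$.
\end{lem}

\subsubsection*{A comparison inequality}

\begin{lem}\label{compare}
Let $U,U'$ be centered Gaussian vectors indexed by a finite set $I$. Suppose
that, for some $K,D\geq0$ and all $i,j\in I$,
\[
|\Var U_i-\Var U_i'|\leq K,\qquad
\E\left[(U_i-U_j)^2\right]\leq\E\left[(U_i'-U_j')^2\right]+D.
\]
Let $\Phi(u)=\sum_iw_ie^{su_i}$, where $s>0$ and all $w_i>0$. Then, for every
nonzero $q<1$,
\begin{equation}\label{cmp1}
\frac1q\log\frac{\E\Phi(U)^q}{\E\Phi(U')^q}
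\leq s^2\left(\frac{|q|K}{2}+\frac{(1-q)D}{4}\right).
\end{equation}
If $D=0$, then also, for every $b>0$,
\begin{equation}\label{cmp2}
\E e^{b\max_iU_i}\leq e^{b^2K/2}\,\E e^{b\max_iU_i'}.
\end{equation}
\end{lem}

Note that \eqref{cmp1} bounds $\E\Phi(U)^q$ from above when $q>0$, and from
below when $q<0$. This is why a single one-sided comparison with a tree can
serve for both tails.

\subsection{The right tail}

\begin{prop}\label{right}
We have $\E\exp\big(p\gamma(\max_{x\in[0,1]^d}X^x-m)\big)\leq C$.
\end{prop}

\begin{proof}
We continue the BRW beyond generation $n$ with decreasing weights. Fix $N>n$
and, for a constant $A$ to be chosen, let
\[
U_x'=S_n(x)+A\sum_{i=1}^{N-n}2^{-i/2}g_{Q_{n+i}(x)},\qquad x\in V_N.
\]
Take distinct $x,y\in V_N$, so that $\ell=\ell(x,y)<N$. If $\ell<n$, then
\eqref{cov} and \eqref{covS} give
\[
\E\left[(X^x-X^y)^2\right]\leq2(n-\ell)+C,\qquad
\E\left[(U_x'-U_y')^2\right]\geq2(n-\ell)+A^2.
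\]
If $\ell\geq n$, then \eqref{inc} and the term $i=\ell-n+1$ give
\[
\E\left[(X^x-X^y)^2\right]\leq C2^{n-\ell},\qquad
\E\left[(U_x'-U_y')^2\right]\geq A^22^{n-\ell}.
\]
Choose $A>0$ with $A^2\geq C$. Since $n\leq\Var U_x'\leq n+A^2$, Lemma
\ref{compare} applies to $X$ and $U'$ on $V_N$ with $K=O(1)$ and $D=0$.

For $v\in V_n$, let $G_{v,i}$ be the largest of the $2^{di}$ variables $g_Q$
with $Q\subset Q_n(v)$ of generation $n+i$, and let
$\xi_v=A\sum_{i=1}^{N-n}2^{-i/2}G_{v,i}$. By independence and Jensen's
inequality,
\[
\E e^{\gamma\xi_v}
\leq\prod_{i=1}^{N-n}\left(\E e^{\gamma AG_{v,i}}\right)^{2^{-i/2}}
\leq\prod_{i\geq1}\left(2^{di}e^{\gamma^2A^2/2}\right)^{2^{-i/2}}\leq C.
\]
On $Q_n(v)$ we have $U_x'\leq S_n(v)+\xi_v$, and the $\xi_v$ are independent
of $S_n$. We apply \eqref{cmp2}, then Jensen's inequality given $S_n$, and
then Proposition \ref{brw}:
\[
\E e^{p\gamma(\max_{x\in V_N}X^x-m)}
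\leq C\,\E\Big[\Big(\sum_{v\in V_n}e^{\gamma(S_n(v)-m)}e^{\gamma\xi_v}\Big)^p\Big]
\leq C\,\E Z_n^p\leq C.
\]
The constants do not depend on $N$. Let $N\to\infty$, using continuity of $X$
and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the right tail]
Since $p\gamma\geq3\beta/7$, Proposition \ref{right} and Markov's inequality
give
\begin{equation}\label{rtail}
\P\Big(\max_{x\in[0,1]^d}X^x\geq m+\lambda\Big)\leq Ce^{-c\lambda},
\qquad\lambda\geq0.\qedhere
\end{equation}
\end{proof}

\subsection{The left tail}

For the left tail it is enough to consider the grid $V_n$. Define
\[
M=\max_{v\in V_n}X^v,\qquad Z=\sum_{v\in V_n}e^{\gamma(X^v-m)},\qquad
H_v=\{m<X^v\leq m+1\}.
\]
By \eqref{cov} and \eqref{covS}, Lemma \ref{compare} applies to $X$ and $S_n$
on $V_n$ with $K,D=O(1)$. Taking $s=\gamma$ and $q=p$ in \eqref{cmp1}, we get
\begin{equation}\label{Zp}
\E Z^p\leq C\,\E Z_n^p\leq C.
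\end{equation}

\begin{prop}\label{pinned}
For every $v\in V_n$, we have $\E[Z^{-p}\mid H_v]\geq c/n$.
\end{prop}

\begin{proof}
We first pin the field at $v$. For $y\in V_n$, let
\[
k(y)=\lfloor L(v,y)\rfloor,\qquad
r(y)=\frac{\Cov(X^v,X^y)}{\Var X^v},\qquad U_y=X^y-r(y)X^v.
\]
The vector $U$ is independent of $X^v$. By \eqref{cov},
$r(y)=k(y)/n+O(1/n)$, and therefore
\begin{equation}\label{covU}
\Cov(U_y,U_z)=L(y,z)-k(y)k(z)/n+O(1).
\end{equation}
On $H_v$ we have $r(y)X^v=\theta k(y)+O(1)$, so that $Z\leq C\Phi(U)$, where
\[
\Phi(u)=\sum_{y\in V_n}e^{\gamma(u_y-\theta(n-k(y)))}.
\]
By independence, it remains to prove that $\E\Phi(U)^{-p}\geq c/n$.

Next we compare $U$ with
\[
U_y'=B_{k(y)}+S_n(y)-S_{k(y)}(y).
\]
We have $\Var U_y'=n-k(y)^2/n=\Var U_y+O(1)$. If $k(y)\leq k(z)$, then $y$ and
$z$ both lie within $2^{-k(y)}$ of $v$, so $k(y)\leq L(y,z)+1$. Together with
\eqref{covS}, this gives
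\begin{align*}
\Cov(U_y',U_z')+k(y)k(z)/n
&=k(y)+\big(\min\{\ell(y,z),n\}-k(z)\big)_+\\
&\leq\max\big\{k(y),\min\{\ell(y,z),n\}\big\}\leq L(y,z)+1.
\end{align*}
In view of \eqref{covU}, Lemma \ref{compare} applies with $K,D=O(1)$. Taking
$s=\gamma$ and $q=-p$ in \eqref{cmp1}, we get
\begin{equation}\label{UU}
\E\Phi(U)^{-p}\geq c\,\E\Phi(U')^{-p}.
\end{equation}

Finally we average over the BRW. The points with $k(y)=k$ lie within $2^{-k}$
of $v$, so they are covered by a deterministic family $\mathcal Q_k$ of at
most $3^d$ boxes of generation $k$. As $t\mapsto t^p$ is subadditive,
\[
\Phi(U')^p\leq\sum_{k=0}^ne^{p\gamma B_k}\sum_{Q\in\mathcal Q_k}
\Big(\sum_{y\in V_n\cap Q}e^{\gamma(S_n(y)-S_k(y)-\theta(n-k))}\Big)^p.
\]
Each innermost sum is independent of $B$ and has the law of $Z_{n-k}$.
Proposition \ref{brw} and the equality $B_n=B_0$ thus give
$\E[\Phi(U')^p\mid B]\leq C\sum_{k=0}^{n-1}e^{p\gamma B_k}$. By Jensen's
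inequality for $t\mapsto1/t$ and Lemma \ref{bridge},
\[
\E\Phi(U')^{-p}\geq\E\left[\frac1{\E[\Phi(U')^p\mid B]}\right]\geq\frac cn.
\]
Combined with \eqref{UU}, this proves the proposition.
\end{proof}

\begin{prop}\label{positive}
We have $\P(M>m)\geq c$.
\end{prop}

\begin{proof}
Since $\Var X^v=n+O(1)$ and $m=\theta n$, the Gaussian density and \eqref{rho}
give
\[
\P(H_v)\geq cn^{-1/2}e^{-\theta^2n/2}=cn^{-1/2}\rho^n2^{-dn}\geq cn2^{-dn}.
\]
Moreover, $\sum_v\one_{H_v}\leq Z\one_{\{M>m\}}$. We sum Proposition
\ref{pinned} over the $2^{dn}$ points of $V_n$ and use H\"older's inequality:
\[
c\leq\sum_{v\in V_n}\E\left[Z^{-3/4}\one_{H_v}\right]
\leq\E\left[Z^{1/4}\one_{\{M>m\}}\right]
\leq\big(\E Z^{3/4}\big)^{1/3}\,\P(M>m)^{2/3}.
\]
Now apply \eqref{Zp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the left tail]
Pr\'ekopa's theorem \cite{prekopa} states, in particular, that the standard
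Gaussian measure $\nu$ on a Euclidean space satisfies
\[
\nu(tA_1+(1-t)A_2)\geq\nu(A_1)^t\nu(A_2)^{1-t}
\]
for all convex sets $A_1,A_2$ and $0<t<1$. Being a maximum of linear forms,
$M$ is a convex function of a standard Gaussian vector. Hence
$F(t)=\P(M\leq m+t)$ is log-concave.

By Proposition \ref{positive}, there is a constant $\kappa\in(0,1)$ with
$F(0)\leq\kappa^2$. By \eqref{rtail}, there is a constant $b>0$ with
$F(b)\geq\kappa$. For $\lambda\geq0$, log-concavity at the points
$-\lambda\leq0<b$ reads $F(0)^{b+\lambda}\geq F(-\lambda)^bF(b)^\lambda$.
Therefore
\[
\P\Big(\max_{x\in[0,1]^d}X^x\leq m-\lambda\Big)\leq F(-\lambda)
\leq\left(\frac{F(0)}{F(b)}\right)^{\lambda/b}\leq\kappa^{\lambda/b}.
\]
Since $\max_xY_\epsilon^x-m_\epsilon=\sqrt{\log2}\,(\max_xX^x-m)+O(1)$, this
bound and \eqref{rtail} prove Theorem \ref{main}.
\end{proof}

\section{Appendix}

It remains to establish the three results of Section 2.1. For Proposition
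\ref{brw} we need the following ballot estimate, in which the barrier is flat
and passes through the starting point.

\begin{lem}\label{ballot}
Let $u_k=\E\big[e^{-\eta W_k}\one_{\{W_l\geq0\text{ for all }l\leq k\}}\big]$.
Then $u_k\leq C(k+1)^{-3/2}$ for all $k\geq0$.
\end{lem}

\begin{proof}
Fix $k\geq1$. Repeat the first $k$ steps of $W$ periodically, and call the
resulting partial sums $(w_j)_{j\geq0}$. Let
$h_j=\min_{1\leq l\leq k}(w_{j+l}-w_j)$. We claim that
\[
\sum_{j=0}^{k-1}(h_j)_+=(W_k)_+.
\]
If $W_k\leq0$, both sides vanish, because $h_j\leq W_k$. If $W_k>0$, put
$\mu_j=\min_{l\geq j}w_l$. Then $\mu_{j+1}=w_j+h_j$ and
$\mu_j=\min\{w_j,\mu_{j+1}\}$, so $(h_j)_+=\mu_{j+1}-\mu_j$. The sum telescopes
to $\mu_k-\mu_0=W_k$, as claimed.

The pairs $(h_j,W_k)$ all have the same law. Bounding the density of $W_k$ by
$k^{-1/2}$, we get
\[
\E\left[(h_0)_+e^{-\eta W_k}\right]=\frac1k\E\left[(W_k)_+e^{-\eta W_k}\right]
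\leq\eta^{-2}k^{-3/2}.
\]
Restrict the left side to the event that $W_l\geq W_1$ for $1\leq l\leq k$, on
which $h_0=W_1$. This shows that it is at least
$\E[(W_1)_+e^{-\eta W_1}]\,u_{k-1}$. Since $\beta/14\leq\eta\leq\beta/7$, we
conclude that $u_{k-1}\leq Ck^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{brw}]
Write $T_i(x)=S_i(x)-\theta i$. The standard Gaussian density $\varphi$
satisfies $e^{\theta t}\varphi(t+\theta)=e^{-\theta^2/2}\varphi(t)$. Hence, for
measurable $f\geq0$,
\begin{equation}\label{tilt}
\E\sum_{v\in V_i}e^{\theta T_i(v)}f(T_0(v),\dots,T_i(v))
=\rho^i\,\E f(W_0,\dots,W_i).
\end{equation}
We sort the points $y\in V_j$ by a time $i$ at which the path
$(T_l(y))_{0\leq l\leq j}$ is highest, and by the box $Q_i(y)$. This gives
\[
Z_j\leq\sum_{i=0}^j\sum_{v\in V_i}P_{i,v}R_{i,v},
\]
where
\begin{align*}
P_{i,v}&=e^{\gamma T_i(v)}\one_{\{T_l(v)\leq T_i(v)\text{ for }0\leq l\leq i\}},\\
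R_{i,v}&=\sum_{y\in V_j\cap Q_i(v)}e^{\gamma(T_j(y)-T_i(y))}
\one_{\{T_l(y)\leq T_i(y)\text{ for }i\leq l\leq j\}}.
\end{align*}
These two factors are independent, as they involve different generations.
Recall that $\theta-p\gamma=\gamma-\theta=\eta$. By \eqref{tilt}, followed by
time reversal of $W$ in the first line and by the symmetry $W\mapsto-W$ in the
second,
\begin{align*}
\E\sum_{v\in V_i}P_{i,v}^p
&=\rho^i\,\E\left[e^{-\eta W_i}\one_{\{W_l\leq W_i\text{ for all }l\leq i\}}\right]
=\rho^iu_i,\\
\E R_{i,v}
&=\rho^{j-i}\,\E\left[e^{\eta W_{j-i}}\one_{\{W_l\leq0\text{ for all }l\leq j-i\}}\right]
=\rho^{j-i}u_{j-i}.
\end{align*}
Let $\alpha_i=\rho^i(i+1)^{-3/2}$. Subadditivity of $t\mapsto t^p$, Jensen's
inequality and Lemma \ref{ballot} yield
\[
\E Z_j^p\leq\sum_{i=0}^j\sum_{v\in V_i}\E[P_{i,v}^p]\,(\E R_{i,v})^p
\leq C\sum_{i=0}^j\alpha_i\alpha_{j-i}^p.
\]
The sequence $\log\alpha_i$ is convex, $\alpha_0=1$, and $\alpha_n\leq1$ by
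\eqref{rho}. So $\alpha_i\leq1$ for all $0\leq i\leq n$, and
\[
\alpha_i\alpha_{j-i}^p\leq(\alpha_i\alpha_{j-i})^p
=\alpha_j^p\left(\frac{j+1}{(i+1)(j-i+1)}\right)^{3p/2}
\leq\left(\frac1{i+1}+\frac1{j-i+1}\right)^{9/8}.
\]
Because $9/8>1$, the sum over $i$ is bounded uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bridge}]
The $n$ increments of $B$ are exchangeable and add up to zero. So, with indices
taken modulo $n$, the process $(B_{j+k}-B_j)_k$ has the law of $B$ for each
$j$. It follows that the $n$ ratios $e^{aB_j}/\sum_{k=0}^{n-1}e^{aB_k}$,
$0\leq j<n$, have the same mean. Their sum is $1$, and the ratio with $j=0$ is
the variable in the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Take $U$ and $U'$ independent. Let $U(t)=\sqrt t\,U+\sqrt{1-t}\,U'$ and
$\Delta_{ij}=\Cov(U_i,U_j)-\Cov(U_i',U_j')$. The weights
$\pi_i(u)=w_ie^{su_i}/\Phi(u)$ add up to $1$, and
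\[
\partial_i\partial_j\Phi^q
=qs^2\Phi^q\big(\pi_i\one_{\{i=j\}}-(1-q)\pi_i\pi_j\big).
\]
The function $\Phi^q$ and its derivatives grow at most exponentially. Gaussian
integration by parts therefore gives, with $\Phi$ and $\pi$ evaluated at
$U(t)$,
\begin{align*}
\frac1q\frac d{dt}\E\Phi^q
&=\frac1{2q}\sum_{i,j}\Delta_{ij}\,\E\left[\partial_i\partial_j\Phi^q\right]\\
&=\frac{s^2}2\,\E\bigg[\Phi^q\bigg(q\sum_i\Delta_{ii}\pi_i
+\frac{1-q}2\sum_{i,j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\pi_i\pi_j\bigg)\bigg].
\end{align*}
By hypothesis, the expression in large parentheses is at most $|q|K+(1-q)D/2$.
Dividing by $\E\Phi^q$ and integrating over $0<t<1$ proves \eqref{cmp1}.

For \eqref{cmp2}, take $w_i=1$ and $q=b/s$ in \eqref{cmp1}, and let
$s\to\infty$, using
$e^{b\max_iu_i}\leq\Phi(u)^{b/s}\leq|I|^{b/s}e^{b\max_iu_i}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acosta} J. Acosta. Tightness of the recentered maximum of
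log-correlated Gaussian fields. \emph{Electron. J. Probab., 19(90):1--25,
2014}.

\bibitem{bz} M. Bramson and O. Zeitouni. Tightness of the recentered maximum
of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl.
Math., 65:1--20, 2012}.

\bibitem{bdz} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the
maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure
Appl. Math., 69:62--123, 2016}.

\bibitem{bramson} M. Bramson. Maximal displacement of branching Brownian
motion. \emph{Comm. Pure Appl. Math., 31:531--581, 1978}.

\bibitem{drz} J. Ding, R. Roy and O. Zeitouni. Convergence of the centered
maximum of log-correlated Gaussian fields. \emph{Ann. Probab.,
45(6A):3886--3928, 2017}.

\bibitem{as} E. A\"id\'ekon and Z. Shi. Weak convergence for the minimal
position in a branching random walk: a simple proof, 2010.
\emph{arXiv:1006.1266}.

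\bibitem{roberts} M. I. Roberts. A simple path to asymptotics for the frontier
of a branching Brownian motion. \emph{Ann. Probab., 41(5):3518--3541, 2013}.

\bibitem{hs} Y. Hu and Z. Shi. Minimal position and critical martingale
convergence in branching random walks, and directed polymers on disordered
trees. \emph{Ann. Probab., 37(2):742--789, 2009}.

\bibitem{bl} M. Biskup and O. Louidor. Full extremal process, cluster law and
freezing for the two-dimensional discrete Gaussian free field. \emph{Adv.
Math., 330:589--687, 2018}.

\bibitem{cmm} X. Chen, T. Madaule and B. Mallein. On the trajectory of an
individual chosen according to supercritical Gibbs measure in the branching
random walk, 2015. \emph{arXiv:1507.04506}.

\bibitem{kahane} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci.
Math. Qu\'ebec, 9(2):105--150, 1985}.

\bibitem{chatterjee} S. Chatterjee. An error bound in the Sudakov--Fernique
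inequality, 2005. \emph{arXiv:math/0510424}.

\bibitem{chy} L. Chaumont, D. G. Hobson and M. Yor. Some consequences of the
cyclic exchangeability property for exponential functionals of L\'evy
processes. \emph{S\'eminaire de Probabilit\'es, 35:334--347, 2001}.

\bibitem{dwass} M. Dwass. A fluctuation theorem for cyclic random variables.
\emph{Ann. Math. Statist., 33:1450--1454, 1962}.

\bibitem{abr} L. Addario-Berry and B. Reed. Minima in branching random walks.
\emph{Ann. Probab., 37(3):1044--1079, 2009}.

\bibitem{pv} G. Paouris and P. Valettas. A Gaussian small deviation inequality
for convex functions. \emph{Ann. Probab., 46(3):1441--1454, 2018}.

\bibitem{lx} Z. Liu and Z. Xie. Moments comparison inequalities for critical
2d stochastic heat flow, polymers and GMC, 2026. \emph{arXiv:2609.12820}.

\bibitem{prekopa} A. Pr\'ekopa. Logarithmic concave measures with application
to stochastic programming. \emph{Acta Sci. Math. (Szeged), 32:301--316, 1971}.

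\end{thebibliography}
\end{document}
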